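\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ein}{\boldsymbol{\hat{e}}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the stability of chiral skyrmions]{A short proof of the stability of axisymmetric chiral skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Melcher on axisymmetric chiral skyrmions in a large background field: the polar profile exists and is unique, and the Hessian is coercive modulo translations. The proof works for every field $h\ge2$, and uniqueness holds without any assumption on the monotonicity, range or energy of the profile. The ingredients are two explicit barriers, a few monotone quantities for the profile equation, and a second inner variation whose integrand is pointwise non-negative.
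\end{abstract}
\maketitle

\section{Introduction and main results}

A planar chiral magnet in a background field $h>0$ is described by maps $\m:\R^2\to\St$ with energy
\begin{equation}\label{eq:energy}
E(\m)=\int_{\R^2}\frac12|\nabla\m|^2+(\m-\ein_3)\cdot(\nabla\times\m)+\frac h2|\m-\ein_3|^2\dif x .
\end{equation}
As in \cite{Mel,LM}, a null Lagrangian has been subtracted from the helicity $\m\cdot(\nabla\times\m)$, so that $E$ is defined whenever $\m-\ein_3\in H^1$. In polar coordinates $(r,\psi)$, with frame $(\ein_r,\ein_\psi,\ein_3)$, an axisymmetric skyrmion is a critical point
\begin{equation}\label{eq:m0}
\m_0=\sin\theta(r)\,\ein_\psi+\cos\theta(r)\,\ein_3
\end{equation}
whose polar profile $\theta\in C[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{gather}
\theta''+\frac1r\theta'-\frac1{r^2}\sin\theta\cos\theta+\frac2r\sin^2\theta-h\sin\theta=0,\label{eq:ode}\\
\theta(0)=\pi,\qquad\lim_{r\to\infty}\theta(r)=0.\label{eq:bc}
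\end{gather}
This problem goes back to the physics literature, see \cite{BH}. We prove the main theorem of Li and Melcher \cite[Theorem 1]{LM}, with an explicit condition in place of $h\gg1$.

\begin{theorem}\label{thm:main}
Let $h\ge2$. Then \eqref{eq:ode}--\eqref{eq:bc} has exactly one solution, and the field $\m_0$ in \eqref{eq:m0} is a critical point of $E$. There is $\lambda>0$ such that the Hessian at $\m_0$ satisfies
\[
\cH(\bs\phi,\bs\phi)\ge\lambda\|\bs\phi-\bs\phi_0\|_{H^1}^2\quad\text{for all }\bs\phi\in H^1(\R^2;T_{\m_0}\St),
\]
where $\bs\phi_0$ is the $L^2$ projection of $\bs\phi$ onto $N=\mathrm{span}\{\del_1\m_0,\del_2\m_0\}$. The Jacobi operator $\cJ:H^2(\R^2;T_{\m_0}\St)\to L^2(\R^2;T_{\m_0}\St)$ has kernel $N$ and is Fredholm of index zero.
\end{theorem}

The argument in \cite{LM} expands the Hessian in Fourier modes and treats the lowest two by Hardy-type decompositions. It relies on estimates for the profile which we do not use; see the remark at the end of the appendix. Ibrahim and Shimizu \cite{IS} constructed equivariant solutions for a wider class of potentials and proved non-negativity of the Hessian for weak helicity.

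The closest work consists of three recent papers which prove global minimality by calibration. Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} treat easy-axis anisotropy. Duan \cite{Duan} treats \eqref{eq:energy} for $h\ge1$, with a profile obtained by continuation from \cite{IS}. Li \cite{Li} allows both potentials and constructs the profile by shooting. By linearizing the remainder in the calibration, that paper also obtains the coercivity estimate of Theorem \ref{thm:main}, for $h\ge16/9$. In \cite{Duan,Li} the profile is shown to be unique among monotone solutions, and \cite[Remarks 1.3(2)]{Li} notes that non-monotone ones are not excluded.

Our proof shares with these papers the fact that
\begin{equation}\label{eq:sides}
-\theta',\qquad\frac{\sin\theta}{r},\qquad2\sqrt h\,\sin\frac\theta2
\end{equation}
are the sides of a non-degenerate triangle. This is due to Duan \cite[Section 3]{Duan}; see also the singular-value barriers in \cite{Li}. We prove it afresh, and we simplify the rest of the argument as follows.
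\begin{itemize}
\item[(a)] Existence follows from an explicit ordered pair of sub- and supersolutions. This replaces minimization, continuation and shooting.
\item[(b)] The triangle inequalities follow from monotone quantities. We need no expansion at the origin or at infinity, and no slope bound. The argument applies to an arbitrary solution of \eqref{eq:ode}--\eqref{eq:bc} and shows along the way that it is decreasing.
\item[(c)] Uniqueness holds because, with $\theta$ as independent variable, \eqref{eq:ode} is a Hamiltonian system which is convex--concave when \eqref{eq:sides} is a triangle.
\item[(d)] Every tangent field has the form $(V\cdot\nabla)\m_0$ away from the origin, so the Hessian is a second inner variation. The helicity drops out of it, and what remains is a pointwise positive quadratic form in $\nabla V$. This is an infinitesimal counterpart of the calibration identities in \cite{Duan,Li}, but it takes only a change of variables. No calibration, degree formula or Fourier expansion is needed.
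\end{itemize}
The tools themselves are classical. For second inner variations see e.g.\ \cite{Le}, and for the monotonicity argument in (c) see \cite{Roc}. Convexity in terms of the inverse profile is used for the Skyrme model in \cite{Jeong}. Comparison with harmonic map profiles, which provides our supersolution, appears in \cite{IS,Duan}. We do not address global minimality or the range $h<2$.

Section \ref{sec:prel} fixes the setting, constructs the profile and states its properties. Section \ref{sec:stab} shows that the Hessian is non-negative with kernel $N$, and Section \ref{sec:fred} completes the proof of Theorem \ref{thm:main}. The properties of the profile, including uniqueness, are proved in the appendix. We assume $h\ge2$ throughout.

\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces}
We write $\R^2_*=\R^2\setminus\{0\}$. Since a point has zero capacity, $C_c^\infty(\R^2_*)$ is dense in $H^1(\R^2)$. For a Lipschitz map $\m_0:\R^2\to\St$, the fields in $H^k(\R^2;\R^3)$ that are pointwise orthogonal to $\m_0$ form the closed subspace $H^k(\R^2;T_{\m_0}\St)$. The projection $P=\bs1-\m_0\otimes\m_0$ is bounded on $L^2$ and on $H^1$.

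On $H^1(\R^2;\R^3)$ consider the symmetric form
\[
\cH_\infty(\bs\phi,\bs\eta)=\int_{\R^2}\nabla\bs\phi:\nabla\bs\eta+2\bs\eta\cdot(\nabla\times\bs\phi)+h\,\bs\phi\cdot\bs\eta\dif x .
\]
We abbreviate $\cH_\infty(\bs\phi)=\cH_\infty(\bs\phi,\bs\phi)$, and likewise for other forms. Then $E(\m)=\frac12\cH_\infty(\m-\ein_3)$. From $\|\nabla\times\bs\phi\|_{L^2}\le\|\nabla\bs\phi\|_{L^2}$ and $2ab\le\frac23a^2+\frac32b^2$ we get
\begin{equation}\label{eq:coercive}
\cH_\infty(\bs\phi)\ge\tfrac13\|\bs\phi\|_{H^1}^2 .
\end{equation}

\subsection{First variation}\label{sec:first}
Let $\m_0:\R^2\to\St$ be Lipschitz with $\m_0-\ein_3\in H^1$. Suppose that on $\R^2_*$ it is smooth and solves
\begin{equation}\label{eq:EL}
-\Delta\m_0+2\nabla\times\m_0+h(\m_0-\ein_3)=\Lambda\m_0 .
\end{equation}
Multiplying by $\m_0$ identifies the multiplier as
\[
\Lambda=|\nabla\m_0|^2+2\m_0\cdot(\nabla\times\m_0)+h(1-\m_0\cdot\ein_3)\in L^2\cap L^\infty .
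\]
By density of $C_c^\infty(\R^2_*)$,
\begin{equation}\label{eq:weak}
\cH_\infty(\m_0-\ein_3,\bs\eta)=\int_{\R^2}\Lambda\,\m_0\cdot\bs\eta\dif x\quad\text{for all }\bs\eta\in H^1(\R^2;\R^3).
\end{equation}
The right side vanishes on tangent fields, so $\m_0$ is a critical point of $E$. Moreover \eqref{eq:EL} holds weakly on $\R^2$. Hence $\Delta\m_0\in L^2\cap L^\infty$ and $\m_0-\ein_3\in H^2$. As $\nabla\m_0$ is bounded, this gives $\Lambda\in H^1$, and then $\m_0-\ein_3\in H^3$.

\subsection{Second variation and Jacobi operator}\label{sec:second}
Let $\m_t$ be a smooth compactly supported deformation of $\m_0$ with values in $\St$, and let $\bs\phi=\dot\m_0$. Since $\m_0\cdot\ddot\m_0=-|\bs\phi|^2$, equation \eqref{eq:weak} yields
\begin{equation}\label{eq:second}
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}E(\m_t)=\cH_\infty(\bs\phi)+\cH_\infty(\m_0-\ein_3,\ddot\m_0)=\cH(\bs\phi),
\end{equation}
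where
\[
\cH(\bs\phi,\bs\eta)=\cH_\infty(\bs\phi,\bs\eta)-\int_{\R^2}\Lambda\,\bs\phi\cdot\bs\eta\dif x
\]
is the Hessian, a bounded form on $H^1$. The Jacobi operator is
\[
\cJ=P\cL,\qquad\cL\bs\phi=-\Delta\bs\phi+2\nabla\times\bs\phi+(h-\Lambda)\bs\phi .
\]
It is bounded from $H^2$ to $L^2$, and $\langle\cJ\bs\phi,\bs\eta\rangle_{L^2}=\cH(\bs\phi,\bs\eta)$ for tangent fields $\bs\phi\in H^2$ and $\bs\eta\in H^1$. Differentiating \eqref{eq:EL} gives $\cL\del_j\m_0=(\del_j\Lambda)\m_0$, so that
\begin{equation}\label{eq:translations}
N\subset\ker\cJ .
\end{equation}

\subsection{Axisymmetric critical points}
For any $\theta\in C^2(0,\infty)$ we put
\begin{gather*}
s=\sin\theta,\qquad c=\cos\theta,\qquad p=-\theta',\qquad u=\frac sr,\qquad q=\sqrt{2h(1-c)},\\
z=p+u,\qquad w=p-u .
\end{gather*}
Let $R=p'+(p+cu)/r-s(2u-h)$, which is minus the left side of \eqref{eq:ode}. Then
\begin{equation}\label{eq:system}
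\begin{aligned}
u'&=-\frac{cp+u}{r},\qquad(q^2)'=-2hsp,\\
z'&=-\frac{1+c}{r}\,z+s(2u-h)+R,\\
w'&=-\frac{1-c}{r}\,w+s(2u-h)+R .
\end{aligned}
\end{equation}
If $0<\theta<\pi$, the function $\ell=r\tan(\theta/2)$ satisfies
\begin{equation}\label{eq:ell}
\ell'=-\frac{rw}{1+c},\qquad u=\frac{2\ell}{r^2+\ell^2},\qquad1-c=u\ell .
\end{equation}

\begin{proposition}\label{prop:existence}
The problem \eqref{eq:ode}--\eqref{eq:bc} has a solution.
\end{proposition}

\begin{proof}
Consider $\theta=2\arctan(\ell/r)$ with $\ell=\eps e^{-ar^2/2}$, where $\eps>0$ and $a\ge0$. These functions satisfy \eqref{eq:bc}. By \eqref{eq:ell} we have $w=ars$, hence $w'=as(1-c)-a^2r^2cs$, and \eqref{eq:system} gives
\[
\frac Rs=h-2u+2a(1-c)-a^2r^2c=h-a^2r^2-u\big(2-a\ell(2+ar^2)\big).
\]
For $a=0$ and $\eps=4/h$ we have $u\le2/\ell=h/2$, so $R\ge0$. Call this function $\overline\theta$.

For $a=1/(2\eps)$ we have $a\ell(2+ar^2)=(1+y)e^{-y}\le1$ with $y=ar^2/2$. Therefore
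\[
\frac Rs\le h-\frac{r^2}{4\eps^2}-u .
\]
The right side is negative if $r^2\ge4h\eps^2$. If $r^2\le4h\eps^2$, then $u\ge2e^{-h\eps}/((4h+1)\eps)$, which exceeds $h$ for small $\eps$. Fixing such an $\eps\le4/h$, we obtain a function $\underline\theta\le\overline\theta$ with $R\le0$.

We use the classical theorem on lower and upper solutions \cite{DH}. It states that if $g$ is continuous and $\alpha\le\beta$ are $C^2$ functions on a compact interval with $\ddot\alpha\ge g(t,\alpha)$ and $\ddot\beta\le g(t,\beta)$, then $\ddot\theta=g(t,\theta)$ has a solution with $\alpha\le\theta\le\beta$. In the variable $t=\log r$ we have $r^2R=-\ddot\theta+g(t,\theta)$ with $g=sc-2e^ts^2+he^{2t}s$. So \eqref{eq:ode} has a solution between $\underline\theta$ and $\overline\theta$ on each interval $|t|\le n$. These solutions are locally bounded in $C^2$, and a subsequence converges to a solution on $(0,\infty)$. The limit lies between the barriers and hence satisfies \eqref{eq:bc}.
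\end{proof}

Everything else we need about the profile is collected in the next statement, which is proved in the appendix.

\begin{proposition}\label{prop:profile}
The solution of \eqref{eq:ode}--\eqref{eq:bc} is unique. For all $r>0$ it satisfies $0<\theta<\pi$ and
\begin{equation}\label{eq:triangle}
0<p-u<q<p+u .
\end{equation}
The functions $\theta,p,u$ are bounded and decay exponentially as $r\to\infty$.
\end{proposition}

From now on $\m_0$ is the field \eqref{eq:m0} with this profile. With the unit vector $\bs Y=c\,\ein_\psi-s\,\ein_3$ we have on $\R^2_*$
\begin{equation}\label{eq:gradient}
\del_r\m_0=-p\,\bs Y,\qquad\frac1r\del_\psi\m_0=-u\,\ein_r,\qquad h|\m_0-\ein_3|^2=q^2 .
\end{equation}
Thus $\m_0$ is Lipschitz on $\R^2$, $\m_0-\ein_3\in H^1$, and $\Lambda\to0$ at infinity. Furthermore
\[
P\Delta\m_0=\Big(\theta''+\frac{\theta'}r-\frac{sc}{r^2}\Big)\bs Y,\qquad P(\nabla\times\m_0)=-\frac{s^2}r\bs Y,\qquad P\ein_3=-s\bs Y .
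\]
So the tangential part of the left side of \eqref{eq:EL} is $R\,\bs Y=0$, and Sections \ref{sec:first} and \ref{sec:second} apply to $\m_0$.

\section{Linear stability}\label{sec:stab}

\begin{proposition}\label{prop:stability}
Let $\bs\phi\in H^1(\R^2;T_{\m_0}\St)$. Then $\cH(\bs\phi)\ge0$, with equality if and only if $\bs\phi\in N$.
\end{proposition}

\subsection{Inner variations}
Let $A=\nabla\m_0$ be the $3\times2$ Jacobian matrix. By \eqref{eq:gradient}, at each point of $\R^2_*$ it maps $\R^2$ isomorphically onto $T_{\m_0}\St$, with singular values $p>u>0$. In particular $\dim N=2$, and each tangent field can be written on $\R^2_*$ as $\bs\phi=AV$ with $V=(A^TA)^{-1}A^T\bs\phi$.

\begin{lemma}\label{lem:inner}
For $V\in C_c^\infty(\R^2_*;\R^2)$ with Jacobian matrix $B=\nabla V$,
\begin{equation}\label{eq:inner}
\cH(AV)=\int_{\R^2}|AB|^2-(p^2+u^2-q^2)\det B\dif x .
\end{equation}
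\end{lemma}

\begin{proof}
For small $t$ let $\m_t=\m_0\circ(\mathrm{id}+tV)^{-1}$. Then $\dot\m_0=-AV$, so by \eqref{eq:second} the left side of \eqref{eq:inner} is twice the coefficient of $t^2$ in $E(\m_t)$. We compute $E(\m_t)$ by the substitution $x\mapsto x+tV(x)$. It turns $\m_t$ into $\m_0$ and $\nabla\m_t$ into $A(I+tB)^{-1}$, and it has Jacobian
\[
J_t=1+t\tr B+t^2\det B .
\]
The helicity density is linear in the gradient, and the $2\times2$ matrix $J_t(I+tB)^{-1}$ is affine in $t$. Hence the helicity has no $t^2$ term. The Zeeman density becomes $\frac12q^2J_t$ and contributes $\frac12q^2\det B$. Finally, $(I+tB)^{-1}=I-tB+t^2B^2+O(t^3)$, so the coefficient of $t^2$ in $J_t|A(I+tB)^{-1}|^2$ is
\[
|AB|^2+2A:A\big(B^2-(\tr B)B\big)+|A|^2\det B=|AB|^2-|A|^2\det B
\]
by the Cayley--Hamilton theorem. Since $|A|^2=p^2+u^2$, the claim follows.
\end{proof}

\subsection{Non-negativity and the kernel}

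\begin{proof}[Proof of Proposition \ref{prop:stability}]
Squaring \eqref{eq:triangle} shows that
\[
\kappa:=\frac{|p^2+u^2-q^2|}{2pu}<1\quad\text{on }\R^2_* .
\]
If $b_1,b_2$ are the rows of $B$ in the frame $(\ein_r,\ein_\psi)$, then $|AB|^2=p^2|b_1|^2+u^2|b_2|^2$. This is at least $2pu|\det B|$, and also at least $u^2|B|^2$. Therefore \eqref{eq:inner} implies
\begin{equation}\label{eq:lower}
\cH(AV)\ge\int_{\R^2_*}(1-\kappa)\,u^2\,|\nabla V|^2\dif x .
\end{equation}

Now let $\bs\phi=AV$ be any tangent field in $H^1$. Choose $\bs\eta_n\in C_c^\infty(\R^2_*;\R^3)$ with $\bs\eta_n\to\bs\phi$ in $H^1$, and write $P\bs\eta_n=AV_n$. Then $V_n\in C_c^\infty(\R^2_*;\R^2)$, $AV_n\to\bs\phi$ in $H^1$, and $V_n\to V$ in $H^1_{\rm loc}(\R^2_*)$. By Fatou's lemma \eqref{eq:lower} holds for $V$. Hence $\cH(\bs\phi)\ge0$. Equality forces $V$ to be constant on the connected set $\R^2_*$, that is, $\bs\phi\in N$. The converse is \eqref{eq:translations}.
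\end{proof}

\section{Spectral gap and Fredholm property}\label{sec:fred}

What remains is standard. By \eqref{eq:coercive}, $\cH_\infty$ is an equivalent inner product on $X=H^1(\R^2;T_{\m_0}\St)$. Since $\Lambda$ is bounded and vanishes at infinity, multiplication by $\Lambda$ is compact from $H^1$ to $L^2$ by Rellich's theorem. Hence
\[
\cH(\bs\phi,\bs\eta)=\cH_\infty\big((I-K)\bs\phi,\bs\eta\big)
\]
with a compact self-adjoint operator $K$ on $(X,\cH_\infty)$. Proposition \ref{prop:stability} says that $I-K$ is non-negative with kernel $N$. By the spectral theorem, $I-K$ is bounded below by a positive constant on the $\cH_\infty$-orthogonal complement of $N$, and it maps this complement onto itself.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and criticality are contained in Section \ref{sec:prel}.

\emph{Coercivity.} By the preceding paragraph, $\cH(\bs\phi)\ge\delta\inf_{\bs n\in N}\|\bs\phi-\bs n\|_{H^1}^2$ for some $\delta>0$. The $L^2$ projection $\Pi$ onto the finite-dimensional space $N$ is bounded on $X$, and $\bs\phi-\bs\phi_0=(I-\Pi)(\bs\phi-\bs n)$ for every $\bs n\in N$. This gives the asserted estimate.

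\emph{Fredholm property.} Proposition \ref{prop:stability} and \eqref{eq:translations} show that $\ker\cJ=N$. By symmetry of $\cH$, the range of $\cJ$ is $L^2$-orthogonal to $N$. Conversely, let $\bs f\in L^2(\R^2;T_{\m_0}\St)$ be orthogonal to $N$. The Riesz representative of $\langle\bs f,\cdot\rangle_{L^2}$ in $(X,\cH_\infty)$ is then $\cH_\infty$-orthogonal to $N$, so it lies in the range of $I-K$. Thus there is $\bs\phi\in X$ with
\[
\cH(\bs\phi,P\bs\eta)=\langle\bs f,\bs\eta\rangle_{L^2}\quad\text{for all }\bs\eta\in C_c^\infty(\R^2;\R^3).
\]
Write $P\bs\eta=\bs\eta-\zeta\m_0$ with $\zeta=\m_0\cdot\bs\eta$. Using $\m_0\cdot\del_j\bs\phi=-\bs\phi\cdot\del_j\m_0$ and integrating by parts, we find
\[
\int_{\R^2}\nabla\bs\phi:\nabla(\zeta\m_0)\dif x=\int_{\R^2}\zeta\,\big(2\nabla\bs\phi:\nabla\m_0+\bs\phi\cdot\Delta\m_0\big)\dif x .
\]
As $\nabla\m_0$, $\Delta\m_0$ and $\Lambda$ are bounded, it follows that
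\[
\Big|\int_{\R^2}\nabla\bs\phi:\nabla\bs\eta\dif x\Big|\le C\big(\|\bs f\|_{L^2}+\|\bs\phi\|_{H^1}\big)\|\bs\eta\|_{L^2}.
\]
So $\Delta\bs\phi\in L^2$, whence $\bs\phi\in H^2$ and $\cJ\bs\phi=\bs f$. The range of $\cJ$ is therefore the $L^2$-orthogonal complement of $N$. It is closed and has codimension $2=\dim\ker\cJ$.
\end{proof}

\appendix
\section{Properties of the polar profile}

We prove Proposition \ref{prop:profile}. Let $\theta$ be any solution of \eqref{eq:ode}--\eqref{eq:bc}. From \eqref{eq:system} with $R=0$, together with $su=(1-c)(1+c)/r$, we obtain
\begin{align}
(z^2-q^2)'&=-\frac{2(1+c)}{r}\Big[(z-1+c)^2+(1-c)(h-1+c)\Big],\label{eq:Z}\\
(q^2-w^2)'&=\frac{2(1-c)}{r}\Big[w^2-(1+c)(2w+h)\Big].\label{eq:W}
\end{align}

\begin{lemma}\label{lem:z}
We have $z>q$ and $0<\theta<\pi$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $h\ge2$, the bracket in \eqref{eq:Z} is at least $s^2$. So $z^2-q^2$ is non-increasing. It is bounded below by $-q^2$, which tends to $0$ at infinity, and hence it is non-negative. If it vanished at some $r_0$, it would vanish on $[r_0,\infty)$. Then \eqref{eq:Z} would give $s=0$ and thus $\theta=0$ there, and uniqueness for the initial value problem would give $\theta\equiv0$. Therefore $z^2>q^2$, and $z$ has no zeros. At the first radius where $\theta=\pi/2$ we have $p\ge0$ and $u>0$. Consequently $z>q$ everywhere.

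In particular $\theta'=u-z<0$ wherever $\sin\theta\le0$. If $\theta(r_0)\ge\pi$ for some $r_0>0$, then $\theta>\pi$ at $r_0$ or just before it. Starting from $\pi$, the profile must then have increased somewhere in the range $(\pi,2\pi)$, which is impossible. If $\theta(r_0)\le0$, then $\theta<0$ at $r_0$ or just after it. To reach its limit $0$ it must increase somewhere in the range $(-\pi,0)$, which is again impossible.
\end{proof}

\begin{lemma}\label{lem:w}
We have $0<w<1+c$ and $w<q$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu(r)=\exp\int_1^r(1-\cos\theta(\rho))\,\rho^{-1}\dif\rho$. Since $1-c\to2$, we have $\mu=o(r)$ as $r\to0$. By \eqref{eq:system} and $c'=sp$,
\begin{equation}\label{eq:mu}
(\mu w)'=\mu s(2u-h),\qquad\big(\mu(1+c-w)\big)'=\mu s(w+h).
\end{equation}

Lemma \ref{lem:z} and $q\ge\sqrt h\,s$ give $w=z-2u>s(\sqrt h-2/r)$. So $w>0$ for large $r$, and $\liminf_{r\to0}\mu w\ge0$. If $w\le0$ somewhere, then $\mu w$ attains a non-positive minimum in $(0,\infty)$. At that point $2u=h$ by \eqref{eq:mu}, and $|p|\le u$ because $w\le0<z$. Since $|c|<1$, we get there
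\[
(\mu w)''=2\mu su'=-\frac{2\mu s}{r}(cp+u)<0,
\]
a contradiction. Hence $w>0$.

Now $0<w<p$ and $\int_0^\infty p\dif r=\pi$, so that
\[
\liminf_{r\to0}rw=0\qquad\text{and}\qquad\liminf_{r\to\infty}w=0 .
\]
By \eqref{eq:mu} the function $\mu(1+c-w)$ is strictly increasing. It tends to $0$ along a sequence $r\to0$, and so it is positive. Thus $w<1+c$, which makes the bracket in \eqref{eq:W} negative. So $q^2-w^2$ is strictly decreasing. It tends to $0$ along a sequence $r\to\infty$, and so it is positive as well.
\end{proof}

The two lemmas prove \eqref{eq:triangle}, and the bounds in Proposition \ref{prop:profile} follow at once. By \eqref{eq:ell}, $\ell$ is decreasing. So $u\le2/\ell(1)$ on $(0,1]$, and $p<u+2$ is bounded there too. Moreover
\[
\Big(\sqrt h-\frac1r\Big)\sin\theta\le q-u<p<q+u\le\Big(\sqrt h+\frac1r\Big)\theta .
\]
The lower bound gives $\theta'\le-\theta/2$ for large $r$. Hence $\theta$ decays exponentially, and by the upper bound so do $p$ and $u$.

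\begin{lemma}
The problem \eqref{eq:ode}--\eqref{eq:bc} has at most one solution.
\end{lemma}

\begin{proof}
For a solution put $\sigma=\frac r2(p^2-u^2-q^2)=\frac r2(zw-q^2)$. This quantity also enters the calibration in \cite[Section 4]{Duan}. By \eqref{eq:triangle} we have $|u-q|<p<u+q$, which is equivalent to
\begin{equation}\label{eq:strip}
|\sigma|<qs .
\end{equation}
By \eqref{eq:system}, $\sigma'=-\sigma/r-q^2+2s^2p$.

Since $p>0$, we may take $\theta\in(0,\pi)$ as the independent variable. Then $s$ and $q$ are given functions, the same for all solutions. We have
\[
rp=G(\theta,r,\sigma):=\sqrt{s^2+2r\sigma+q^2r^2},
\]
and the pair $(r,\sigma)$ solves
\[
\frac{\mathrm dr}{\mathrm d\theta}=-\frac1p=-G_\sigma,\qquad\frac{\mathrm d\sigma}{\mathrm d\theta}=\frac{\sigma+q^2r}{rp}-2s^2=G_r-2s^2 .
\]
For fixed $\theta$, the conditions $r>0$ and \eqref{eq:strip} define a convex set. On it we have $G^2=(qr+\sigma/q)^2+s^2-\sigma^2/q^2>0$ and
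\[
G_{rr}=\frac{q^2s^2-\sigma^2}{G^3}>0,\qquad G_{\sigma\sigma}=-\frac{r^2}{G^3}<0 .
\]

Given two solutions, let $\delta r=r_1-r_2$ and $\delta\sigma=\sigma_1-\sigma_2$. We write the differences of $G_r$ and $G_\sigma$ as integrals along the segment from $(r_2,\sigma_2)$ to $(r_1,\sigma_1)$. The mixed derivatives cancel, and we obtain
\[
\frac{\mathrm d}{\mathrm d\theta}(\delta r\,\delta\sigma)=(\delta r)^2\int_0^1G_{rr}\dif\tau-(\delta\sigma)^2\int_0^1G_{\sigma\sigma}\dif\tau\ge0 .
\]
On the other hand $|\delta r\,\delta\sigma|\le2qs(r_1+r_2)$ by \eqref{eq:strip}. This tends to $0$ as $\theta\to\pi$, because $r_i\to0$. It also tends to $0$ as $\theta\to0$, because $r_i=O(\log(1/\theta))$ by exponential decay. So $\delta r\,\delta\sigma$ vanishes identically. Then its derivative vanishes too, which forces $r_1\equiv r_2$.
\end{proof}

\begin{remark}
The appendix of \cite{LM}, in its arXiv version, states that $\theta(r)=\pi-\frac h2r+o(r)$ as $r\to0$. It uses this to derive the bound on $\sin\theta/r$ needed there for the zeroth Fourier mode. This value of the slope is not correct. Indeed, suppose $u(0+)=h/2>1$. For small $r$ we have $c<0$, so Lemma \ref{lem:w} gives
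\[
-ru'=cw+(1+c)u>(1+c)(c+u)>0 .
\]
Then $2u<h$ near the origin, and by \eqref{eq:mu} the function $\mu w$ would decrease from the value $0$, contradicting $w>0$. The proof given above does not require the value of $\theta'(0)$.
\end{remark}

\end{document}
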